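\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\AI}{AI}

\title{Whittaker periods for $\mathrm{GL}_n$ as motivic periods in arbitrary weight}
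\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the conjectures of Clozel and Deligne, we express the Whittaker periods of a cohomological cuspidal representation of $\GL_n$ through the period matrices of its motive, up to a factor in the coefficient field. The formula holds in every weight over every solvable extension of a totally real field, and in every regular weight over every number field. The proof uses an unconditional non-vanishing theorem for central Rankin--Selberg $L$-values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cohomological cuspidal automorphic representation $\pi$ of $\GL_n$ over a number field $F$ has periods of two kinds. The Whittaker periods $\Omega^\eps(\pi)$ of Mahnkopf \cite{Ma} and Raghuram--Shahidi \cite{RS} compare the Whittaker model of $\pi$ with its realization in the cohomology of a locally symmetric space. The motivic periods compare the Betti and de Rham realizations of the motive $M(\pi)$ predicted by Clozel \cite{Cl}. Both kinds should govern critical $L$-values, so one expects a formula relating them.

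Hara and Namikawa \cite[Theorem 1.1]{HN} gave such a formula, up to algebraic factors, assuming the conjectures of Clozel and Deligne and a conjecture on archimedean zeta integrals. The last conjecture has since been proved by Li, Liu and Sun \cite[Remark 1.1]{LLS}. The theorem of \cite{HN} also requires that $F$ be totally real or CM, that the purity weight be even, that the highest weight $\mu$ be in a ``good position'', and that the middle Hodge component satisfy a sign or vanishing condition. Moreover its proof needs a critical value for $\GL_n\times\GL_{n-1}$ to be non-zero. If two entries of some $\mu_\tau$ coincide, as they do for trivial coefficients, the only available value is the central one, and its non-vanishing is not addressed there.

In this article we remove all the restrictions on $\pi$, enlarge the class of base fields, and determine the algebraic factor. Let $F$ have degree $d$, discriminant $d_F$ and $r_2$ complex places. Let $M=M(\pi)$ have coefficients in $E$ and Hodge numbers $p_{\tau,1}<\dots<p_{\tau,n}$ at $\tau\colon F\to\C$. For an archimedean place $v$, given by $\tau$, let $c_{j,v}(M)$ be the determinant formed from the first $j$ rows of the period matrix at $\tau$ and the first $n-j$ rows of the period matrix at $\bar\tau$ (see Section~\ref{sec:mot}). Put
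\begin{equation}\label{eq:P}
P^\eps(M)=\prod_{v\mid\infty}P_v^\eps(M),\qquad
P_v^\eps(M)=\begin{cases}
\prod_{1\le j<n}c_{j,v}(M)&\text{$v$ complex},\\
\prod_{1\le j<n/2}c_{j,v}(M)&\text{$v$ real, $n$ odd},\\
c_v^{-\eps_v}(M)\prod_{1\le j<n/2}c_{j,v}(M)&\text{$v$ real, $n$ even},
\end{cases}
\end{equation}
where $c_v^\pm(M)$ are Deligne's periods at $v$. With $\ii=\sqrt{-1}$, put
\[
\lambda(M)=\sum_\tau\sum_{i=1}^n(n-i)p_{\tau,i},\qquad
\gamma_n=\ii^{\,d\binom{n+2}{4}+r_2\binom n3}\,\sqrt{d_F}^{\,\binom n2}.
\]

\begin{thm}\label{thm:main}
Assume the conjectures of Clozel and Deligne, in the forms {\rm(C)} and {\rm(D)} of Section~\ref{sec:hyp}. Let $\pi$ be a regular algebraic cuspidal representation of $\GL_n(\A_F)$ of highest weight $\mu$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $F$ is obtained from a totally real field by a tower of cyclic extensions (for instance, $F$ is totally real or CM), or more generally $F$ has the base change property {\rm(B)} of Section~\ref{sec:hyp};
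\item[(b)] $F$ is arbitrary, and either $n\le2$ or $\mu_{\tau,1}>\dots>\mu_{\tau,n}$ for all $\tau$.
\end{enumerate}
Then for every admissible signature $\eps$ we have
\[
\Omega^\eps(\pi)=\gamma_n\,(2\pi\ii)^{\lambda(M)}\,P^\eps(M)\qquad\text{in }(E\otimes_\Q\C)^\times/E^\times.
\]
\end{thm}

The Whittaker periods are normalized by translation from weight zero, as in \cite{LLS,JLS2}; see Section~\ref{sec:whit}. The central values are supplied by the following result, which depends on no conjecture. A more precise form is Theorem~\ref{thm:nv}.

\begin{thm}\label{thm:nvintro}
Let $\Xi_1,\dots,\Xi_r$ be unitary cuspidal representations of general linear groups over a totally real field, and let $e\ge1$. There is a unitary isobaric representation $\Pi$, regular algebraic up to twist, whose $e$ middle Hodge numbers are consecutive integers at every real place, such that $L(\frac12,\Pi\times\Xi_i)\ne0$ for all $i$. The cuspidal summands of $\Pi$ can be taken of arbitrarily large rank.
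\end{thm}

The proof of Theorem~\ref{thm:main} has two stages. We first treat isobaric sums whose summands have rank at most two. The archimedean constant that arises depends on the weight in an explicit way (Lemma~\ref{lem:transl}), so it can be evaluated in one convenient weight. This gives (b). For (a) we compare $\pi$ with such a sum $\pi'$ having the same archimedean component. We complete both $\pi$ and $\pi'$ to non-tempered isobaric sums of large rank, and pair them with one representation $\Pi$ obtained from Theorem~\ref{thm:nvintro}. In general $\Pi$ is not cuspidal either, so we need a period relation for two Eisenstein classes (Proposition~\ref{prop:pair}).

\begin{rem}
At a real place $c_{j,v}(M)$ is Yoshida's fundamental period $c_j$ \cite{Yo}. So for totally real $F$ the formula is that of \cite{HN}, with the factor $\gamma_n$ added. At a complex place the $c_{j,v}(M)$ are a form of the local periods of Harris and Lin \cite{HL}. If the Hodge numbers at $\tau$ and $\bar\tau$ agree, Yoshida's period $c_j$ at $v$ is $c_{j,v}c_{n-j,v}$.
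\end{rem}

\begin{rem}
Whittaker periods of isobaric sums were studied by Mahnkopf \cite{Ma}, Grobner--Harris \cite{GH} and Grobner--Lin \cite{GL}. Motivic interpretations over CM fields, under regularity and self-duality hypotheses, are in \cite{GH,HL}. We take two ideas from Chen \cite{Ch}, who works over $\Q$ with sufficiently regular weights. One is the use of non-tempered sums. The other is the cancellation of archimedean constants between representations with the same component at infinity. We rely on Jin, Liu and Sun for the archimedean period relations \cite{JLS1} and for the definition of the periods \cite{JLS2} in the non-tempered case. The proof of Theorem~\ref{thm:nvintro} is a variant of globalization by Poincar\'e series, for which see \cite{KLS,PS}.
\end{rem}

\begin{rem}\label{rem:limits}
Like the theorem of \cite{HN}, Theorem~\ref{thm:main} is conditional on (C) and (D). Some case of (D) is unavoidable: the formula, together with \eqref{eq:delta}, implies Deligne's conjecture for the non-zero critical values of interlacing pairs (Remark~\ref{rem:conv}). Property (B) is a case of Langlands functoriality and is expected for every $F$. We have not been able to dispense with it when $n\ge3$ and $\mu$ is not regular.
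\end{rem}

Section~\ref{sec:not} fixes notation. Sections~\ref{sec:mot} and \ref{sec:rs} treat motivic periods, and Sections~\ref{sec:aut} and \ref{sec:whit} their automorphic counterparts. The non-vanishing theorem is proved in Section~\ref{sec:nv}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Notation}\label{sec:not}

We write $\Delta=\sqrt{d_F}$, and $F_1$ for the largest subfield of $F$ that is totally real or CM. For each archimedean place $v$ we fix an embedding $\tau_v$ inducing it. A \emph{signature} is a family $\eps=(\eps_v)$ of signs indexed by the real places. Conditions on signs are void at complex places. We write $N_n$ for the upper triangular unipotent subgroup of $\GL_n$. The character $\psi$ of $F\backslash\A_F$ has archimedean part $\exp(2\pi\ii\operatorname{Tr}x)$, and defines the standard generic character of $N_n(\A_F)$. Adelic unipotent quotients have volume one. Completed $L$-functions are denoted by $L$, and their finite parts by $L_\fin$.

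A number $x$ attached to automorphic representations is regarded as the family $(x_\alpha)_{\alpha\in\Aut(\C)}$ of the numbers attached to their conjugates. For a number field $E\subset\C$, an element of $E\otimes\C$ is a family that depends only on $\alpha|_E$. We write
\[
x\sim y\quad\text{if there is $c\in\C^\times$ with $x_\alpha=\alpha(c)y_\alpha$ for all $\alpha$.}
\]
For $x,y\in(E\otimes\C)^\times$ this forces $c\in E^\times$, so coefficient fields may be enlarged freely. A constant family is $\sim1$ if and only if its value lies in $\Q^\times$.

Let $t_\alpha\in\widehat\Z^\times$ be the value of the cyclotomic character at $\alpha$. The Gauss sum of an algebraic Hecke character $\omega$ satisfies
\[
\alpha(\mathcal G(\omega))={}^\alpha\omega(t_\alpha)\,\mathcal G({}^\alpha\omega).
\]
Up to $\sim$, it is therefore multiplicative and depends only on the restriction of $\omega$ to $\widehat\Z^\times$.

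\section{Fundamental periods of motives over number fields}\label{sec:mot}

\subsection{Nested motives}

Let $M$ be a direct sum of pure motives over $F$, possibly of different weights, with coefficients in $E$ and total rank $n$. The constructions below are made for each embedding $\sigma\colon E\to\C$, which we omit from the notation.

\begin{dfn}
We call $M$ \emph{nested} if for every $\tau$ its Hodge types at $\tau$, with multiplicity, can be listed as $(p_{\tau,i},q_{\tau,i})_{1\le i\le n}$ with
\begin{equation}\label{eq:nested}
p_{\tau,1}<\dots<p_{\tau,n},\qquad q_{\tau,1}>\dots>q_{\tau,n}.
\end{equation}
\end{dfn}

For a pure motive this says that the Hodge components have dimension at most one. Let $M$ be nested. The infinite Frobenius $F_\infty$ maps the $i$-th Hodge line at $\tau$ to the $(n+1-i)$-th Hodge line at $\bar\tau$, so $q_{\tau,i}=p_{\bar\tau,n+1-i}$. At a real place $v$, let $d^\pm=d_v^\pm(M)$ be the multiplicities of its eigenvalues. We call $\eps$ \emph{admissible} if at all real places
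\begin{equation}\label{eq:adm}
d^{\eps_v}=\lceil n/2\rceil,\qquad d^{-\eps_v}=\lfloor n/2\rfloor.
\end{equation}
For even $n$ every signature is admissible. For odd $n$ exactly one is, the \emph{sign} of $M$.

\subsection{The period invariants}

Choose a basis $\omega_1,\dots,\omega_n$ of $H_{\rm dR}(M)$ over $E\otimes F$ such that $\omega_i,\dots,\omega_n$ span $\mathrm{Fil}^{p_{\tau,i}}$ at each $\tau$. For each $v\mid\infty$ choose an $E$-basis $u_1,\dots,u_n$ of $H_{\rm B}(M_{\tau_v})$, consisting of eigenvectors of $F_\infty$ if $v$ is real. Let the columns of $X_v$ be the coordinates of the $u_b$ in the basis $(\omega_a)$ at $\tau_v$. Let the columns of $X'_v$ be the coordinates of the $F_\infty u_b$ at $\bar\tau_v$. Set
\[
c_{j,v}(M)=\det\begin{pmatrix}\text{first $j$ rows of }X_v\\ \text{first $n-j$ rows of }X'_v\end{pmatrix}.
\]
For real $v$ and even $n$, let $c_v^\pm(M)$ be the minor of $X_v$ given by the first $n/2$ rows and the columns of eigenvalue $\pm1$. Let $\delta_v(M)$ be $\det X_v$ for real $v$ and $\det X_v\det X_v'$ for complex $v$, and put $\delta(M)=\prod_v\delta_v(M)$.

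These numbers are non-zero. Indeed, the kernel of the first $j$ rows of $X_v$ is the sum of the Hodge lines of index $>j$, and the kernel of the first $n-j$ rows of $X_v'$ is the sum of those of index $\le j$. At a real place the sum of the lines of index $>n/2$, for even $n$, contains no eigenvector of $F_\infty$.

Define $P^\eps(M)$ by \eqref{eq:P}. For complex $v$ consider the substitutions $(X_v,X_v')\mapsto(bX_vh,b'X_v'h)$, with $b,b'$ lower triangular and $h\in\GL_n$. For real $v$ consider $X_v\mapsto bX_vh$ with $h=(h_+,h_-)\in\GL_{d^+}\times\GL_{d^-}$. They multiply $P_v^\eps$ by
\begin{equation}\label{eq:type}
\prod_i(b_{ii}b'_{ii})^{n-i}\cdot(\det h)^{n-1}
\qquad\text{and}\qquad
\prod_ib_{ii}^{n-i}\cdot\prod_{x=\pm}(\det h_x)^{d^x-[x=\eps_v]}
\end{equation}
respectively, where $[\cdot]$ is $1$ or $0$ according as the condition holds or not. Hence $P^\eps(M)$ and $\delta(M)$ are well defined in $(E\otimes\C)^\times/E^\times$. Changing $\sigma$ permutes the tuples $(p_{\tau,i})_i$ among the embeddings $\tau$, so $\lambda(M)$ and $t(M)=\sum_{\tau,i}p_{\tau,i}$ do not depend on $\sigma$. We put
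\[
\mathbf c^\eps(M)=\gamma_n(2\pi\ii)^{\lambda(M)}P^\eps(M).
\]

\section{Periods of Rankin--Selberg motives}\label{sec:rs}

Let $W$ be a sum of pure motives of total rank $r$. Let $k$ be an integer such that exactly one of $p,q$ is less than $k$, for each Hodge type $(p,q)$ of $W$. Then $k$ is critical for each summand. We write $c(W,k)$ for the product over the summands of Deligne's periods $c^+(\Res_{F/\Q}W(k))$. By \cite[(5.1.8)]{De} it is $(2\pi\ii)^{kdr/2}$ times the determinant, in $E$-bases, of the isomorphism
\begin{equation}\label{eq:comp}
H_{\rm B}(\Res_{F/\Q}W)^{F_\infty=(-1)^k}\otimes\C\longrightarrow (H_{\rm dR}(W)/\mathrm{Fil}^k)\otimes_\Q\C.
\end{equation}

\begin{dfn}
Nested motives $M$ and $N$ of ranks $n$ and $n-1$, with Hodge numbers $p_{\tau,i}$ and $r_{\tau,k}$, \emph{interlace} if for all $\tau,i,k$
\begin{equation}\label{eq:inter}
p_{\tau,i}+r_{\tau,k}<n-1\iff i+k\le n.
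\end{equation}
A decomposition $M=M_1\oplus M_2$ is \emph{outer} if $M_1$ has rank two and Hodge numbers $p_{\tau,1},p_{\tau,n}$ at every $\tau$.
\end{dfn}

\begin{prop}\label{prop:mot}
{\rm(1)} Let $M$ and $N$ interlace, and let $\eps,\eps'$ be admissible for them, with $\eps\eps'=(-1)^n$. Then
\[
c(M\otimes N,n-1)\sim\bigl((2\pi\ii)^{d(n-1)}\Delta\bigr)^{\binom n2}P^\eps(M)P^{\eps'}(N)\,\delta(N).
\]
{\rm(2)} Let $M=M_1\oplus M_2$ be nested, with $M_i$ of rank $n_i$. Let $\eps$ be admissible for $M$, and put $\eps_2=(-1)^{n_1}\eps$. Then
\[
P^\eps(M)\sim C\cdot c(M_1^\vee\otimes M_2,1)\,P^\eps(M_1)P^{\eps_2}(M_2)\,\delta(M_1)^{n_2},
\]
where $C$ depends only on $F$, $\eps$ and the Hodge numbers of $M_1$ and $M_2$. For an outer decomposition, $C=\bigl((2\pi\ii)^{-d}\Delta\bigr)^{n_2}$.
\end{prop}

\begin{proof}
We use Yoshida's method \cite{Yo}. The groups of substitutions in \eqref{eq:type} have dense orbits on $\GL_n\times\GL_n$ and on $\GL_n$. So two non-zero rational functions of the period matrices that are defined over $\Q$ and transform by the same character differ by a factor in $\Q^\times$. It suffices to compare characters.

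(1) The involution $(i,k)\mapsto(n+1-i,n-k)$ exchanges the conditions $i+k\le n$ and $i+k>n$. Hence $n-1$ is critical. The $\omega_i\otimes\omega'_k$ with $i+k\le n$ form an $E\otimes F$-basis of the de Rham quotient in \eqref{eq:comp}. Passing to an $E$-basis contributes $\Delta^{\binom n2}$ up to $\Q^\times$, and what remains is a product of determinants, one for each $v$.

In the determinant at $v$, the $i$-th row of $M$ has exponent $n-i$, and the $k$-th row of $N$ has exponent $n-k=(n-1-k)+1$. For complex $v$ the exponents of $\det h$ are $n-1$ for $M$ and $n=(n-2)+2$ for $N$. For real $v$ put $\eta=(-1)^{n-1}=-\eps_v\eps_v'$. By \eqref{eq:adm} the exponents of $\det h_x$ for $M$ and for $N$ are
\[
d^{\eta x}(N)=d^x(M)-[x=\eps_v],\qquad d^{\eta x}(M)=d^x(N)-[x=\eps'_v]+1.
\]
All these agree with the exponents of $P_v^\eps(M)P_v^{\eps'}(N)\delta_v(N)$. The rational factor is the same for every $\sigma$.

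(2) If $F$ has a real place, then $n_1n_2$ is even, since $M$ has at most one Hodge type $(p,p)$ there. So $\eps$ and $\eps_2$ are admissible for $M_1$ and $M_2$. By \eqref{eq:nested} every Hodge type $(p,q)$ of $M_1^\vee\otimes M_2$ has $pq<0$, so $1$ is critical.

Write $p_{\tau,i}$ and $p'_{\tau,j}$ for the Hodge numbers of $M_1$ and $M_2$. At $\tau$ the de Rham quotient has the basis $\omega_i^\vee\otimes\omega'_j$, with $p'_{\tau,j}<p_{\tau,i}$. Globally it is the sum of the modules $e_{ij}(E\otimes F)\,\omega_i^\vee\otimes\omega'_j$, for idempotents $e_{ij}$ determined by the Hodge numbers. So the passage to an $E$-basis contributes a factor that depends only on these numbers. In the outer case the quotient is free of rank $n_2$, and the factor is $\Delta^{n_2}$.

By \eqref{eq:type}, the exponent of a row in $P_v^\eps(M)$ is the number of larger Hodge numbers of $M$. The same holds on the right-hand side, because
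\[
n_2-\#\{j:p'_{\tau,j}<p_{\tau,i}\}=\#\{j:p'_{\tau,j}>p_{\tau,i}\}.
\]
For complex $v$, the exponents of $\det h$ on the right are $-n_2+(n_1-1)+2n_2$ and $n_1+(n_2-1)$. Both equal $n-1$. For real $v$, the exponents of $\det h_x$ are
\[
-d^{-x}(M_2)+d^x(M_1)-[x=\eps_v]+n_2,\qquad d^{-x}(M_1)+d^x(M_2)-[x=\eps_{2,v}].
\]
Both equal $d^x(M)-[x=\eps_v]$. The rational factor at $v$ depends only on $\eps_v$ and the relative order of the Hodge numbers. In the outer case it is the same for every $\sigma$.
\end{proof}

\section{Cohomological automorphic representations}\label{sec:aut}

\subsection{Nested sequences}

For a dominant weight $\mu=(\mu_\tau)_\tau$, let $V_\mu$ be the \emph{dual} of the irreducible algebraic representation of highest weight $\mu$. A regular algebraic cuspidal representation $\pi$ has weight $\mu$ if $V_\mu\otimes\pi_\infty$ has non-zero relative Lie algebra cohomology. Its \emph{Hodge numbers} are
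\[
p_{\tau,i}=i-1-\mu_{\tau,i}.
\]
Clozel's purity lemma \cite[Lemme 4.9]{Cl} shows that the \emph{motivic weight} $\ww=p_{\tau,i}+p_{\bar\tau,n+1-i}$ is independent of $\tau$ and $i$. Applied to all conjugates of $\pi$, it also shows that $p_{\tau,i}$ depends only on $\tau|_{F_1}$. The Hodge types of $\pi$ are the pairs $(p_{\tau,i},\ww-p_{\tau,i})$.

The twist $\pi^u=\pi\otimes|\det|^{(\ww-n+1)/2}$ is unitary. Its parameter at $\tau$, restricted to $\C^\times$, is the sum of the characters $(z/\bar z)^x$ with $x=\ww/2-p_{\tau,i}$. For a representation whose parameter has this shape, we call the multiset of exponents $x$ its \emph{type} at $\tau$.

A \emph{nested sequence} is a sequence $\Sigma=(\Sigma_1,\dots,\Sigma_r)$ of regular algebraic cuspidal representations, called its \emph{blocks}, whose motivic weights are non-increasing and whose Hodge types together satisfy \eqref{eq:nested}. Let $n_i$ be the rank of $\Sigma_i$, and $n=\sum n_i$. Let $I(\Sigma)$ be the unnormalized induction of $\bigotimes_i\Sigma_i|\det|^{n_1+\dots+n_{i-1}}$ from the \emph{lower} triangular parabolic subgroup. This is the standard module of $\boxplus_i\,\Sigma_i|\det|^{(n-n_i)/2}$.

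By \eqref{eq:nested}, no two blocks differ by a twist $|\det|^s$. So this sum is tamely isobaric in the sense of \cite[\S1.2]{JLS2}, and Eisenstein series embed $I(\Sigma)$ in the space of automorphic forms. The component $I(\Sigma)_\infty$ is irreducible, generic and cohomological \cite[\S2.3]{JLS2}. Its weight is given by $\mu_{\tau,i}=i-1-p_{\tau,i}$.

The bottom degree of cohomology is $b_n=\sum_vb_{n,v}$, where $b_{n,v}$ is $\lfloor n^2/4\rfloor$ for real $v$ and $\binom n2$ for complex $v$. We call $\eps$ \emph{admissible} if the corresponding character of $\pi_0(\GL_n(F_\infty))$ occurs in that degree; it then occurs once. For even $n$ every signature is admissible. For odd $n$ only the central character of $V_\mu\otimes I(\Sigma)_\infty$ is, and we call it the \emph{sign} of $\Sigma$. If $F$ has a real place, it is the sign of the unique block of odd rank. For cuspidal $\pi$ of odd rank, the sign at $v$ is
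\begin{equation}\label{eq:sign}
(-1)^{\ww/2}\chi(-1),
\end{equation}
where $\chi$ is the one-dimensional summand of the parameter of $\pi^u_v$.

A nested sequence is \emph{elementary} if, for each $j$ and $\tau$, the set of Hodge numbers of its $j$-th block is $\{p_{\tau,j},p_{\tau,n+1-j}\}$. Its blocks have rank two, except for a last block of rank one when $n$ is odd.

\begin{lem}\label{lem:exist}
Let $p_{\tau,1}<\dots<p_{\tau,n}$ be integers that depend only on $\tau|_{F_1}$ and satisfy $p_{\tau,i}+p_{\bar\tau,n+1-i}=\ww$. If $n=1$ or $n$ is even, they are the Hodge numbers of a cuspidal representation. For any $n$ they are the Hodge numbers of an elementary sequence whose blocks have motivic weight $\ww$. For odd $n$ its sign can be prescribed.
\end{lem}

\begin{proof}
For $n=1$ use Weil's description of the infinity types of algebraic Hecke characters, and adjust the sign by a character of finite order. For even $n$, take a cyclic CM extension $K/\Q$ of degree $n$ that is linearly disjoint from $F$. Number its embeddings so that $\bar\iota_i=\iota_{n+1-i}$. By the first case, $FK$ has an algebraic Hecke character $\chi$ with Hodge number $p_{\tau,i}$ at $(\tau,\iota_i)$. Its conjugates over $F$ are distinct, so $\AI_{FK/F}(\chi)|\det|^{(n-1)/2}$ is cuspidal \cite{AC,He}, and it has the required Hodge numbers. The remaining assertions follow from the cases of rank one and two.
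\end{proof}

\subsection{The hypotheses}\label{sec:hyp}

We assume the next two conjectures over $F$, and also over $\Q$ and $\Q(\ii)$.

\smallskip\noindent
(C) \cite[Conjecture 4.5]{Cl}. Each regular algebraic cuspidal $\pi$ has a pure motive $M(\pi)$, with coefficients in a number field $E\subset\C$ containing the field of rationality of $\pi$. For every $\alpha$, its component at $\alpha|_E$ has the Hodge types and the sign of ${}^\alpha\pi$, and the $L$-function $L(s-\frac{n-1}2,{}^\alpha\pi)$.

\smallskip\noindent
(D) \cite[Conjectures 2.7, 2.8]{De}. Let $W$ be the restriction of scalars to $\Q$ of $M(\pi)\otimes M(\pi')$ or of $M(\pi)^\vee\otimes M(\pi')$, or let $W=\det\Res_{F/\Q}M(\pi)$. Then $L_\fin(k,W)\in E\cdot c^+(W(k))$ for every critical $k$.

\smallskip
Here and below, the $L$-functions of $M(\pi)\otimes M(\pi')$ and $M(\pi)^\vee\otimes M(\pi')$ mean the Rankin--Selberg $L$-functions
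\[
L\bigl(s-\tfrac{\ww+\ww'}2,\pi^u\times\pi'^u\bigr),\qquad L\bigl(s+\tfrac{\ww-\ww'}2,(\pi^u)^\vee\times\pi'^u\bigr).
\]
This notation makes sense without (C). For a nested sequence we put $M(\Sigma)=\bigoplus M(\Sigma_i)$, and extend $L$-functions multiplicatively. Recall that $L(s,\pi^u\times\pi'^u)\neq0$ for $\operatorname{Re}s\ge1$ \cite{JaS,Sh}.

The property of $F$ that appears in Theorem~\ref{thm:main}(a) is the following.

\smallskip\noindent
(B) There is a totally real subfield $k\subset F$ such that every cuspidal representation over $k$ (resp.\ over $F$) that is regular algebraic up to twist has an isobaric base change to $F$ (resp.\ automorphic induction to $k$). These are compatible with local parameters at the archimedean places and at almost all finite places.

\smallskip
By \cite{AC,He}, property (B) holds if $F/k$ is a tower of cyclic extensions.

\begin{lem}
Assume {\rm(C)} and {\rm(D)}. If $\omega_\Sigma$ is the central character of $I(\Sigma)$, then
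\begin{equation}\label{eq:delta}
\delta(M(\Sigma))\sim(2\pi\ii)^{-t(M(\Sigma))}\,\mathcal G(\omega_\Sigma).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\Sigma$ is cuspidal. Put $M=M(\Sigma)$, $t=t(M)$ and $W=\det\Res_{F/\Q}M$. The period of $W$ is $\sim\Delta^n\delta(M)$. The $L$-function of $W(t)$ is that of a character $\chi$ of finite order. By the formula for the determinant of an induced representation, $\chi$ is, up to a power of the norm, the restriction of $\omega_\Sigma$ to $\A_\Q^\times$ times the $n$-th power of the character of $\Q(\Delta)/\Q$. Thus $\mathcal G(\chi)\sim\Delta^n\mathcal G(\omega_\Sigma)$. At a critical integer $k>1$ we have $L_\fin(k,\chi)\sim(2\pi\ii)^k\mathcal G(\chi)$. By (D) this value is also $\sim(2\pi\ii)^{k+t}\Delta^n\delta(M)$.
\end{proof}

\section{Whittaker periods and Rankin--Selberg $L$-functions}\label{sec:whit}

No conjecture is used in this section or the next.

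\subsection{Archimedean generators}

Let $K$ be $\R$ or $\C$. Fix a dominant weight $\mu$, indexed by the continuous embeddings of $K$, and a sign $\eps$. Let $\pi_\mu$ be the generic irreducible representation of $\GL_n(K)$ for which the $\eps$-part $\mathcal H_\mu^\eps$ of the bottom cohomology of $V_\mu\otimes\pi_\mu$ is non-zero. We realize $\pi_\mu$ in its Whittaker model, and write $\ev$ for evaluation at $1$. Fix a rational lowest weight vector of $V_\mu$, and let $\ell_\mu$ be the $N_n$-invariant functional that takes the value $1$ on it. We use two results of \cite{JLS1}, proved in \cite{LLS} for pure weights.

First, there is a unique equivariant map $\jmath_\mu\colon\pi_0\to V_\mu\otimes\pi_\mu$ with $(\ell_\mu\otimes\ev)\circ\jmath_\mu=\ev$. It induces an isomorphism $\mathcal H^\eps_0\cong\mathcal H_\mu^\eps$ \cite[Proposition 1.1]{JLS1}.

Second, let $\nu$ be a dominant weight of $\GL_{n-1}$ with $\mu_{\tau,i}+\nu_{\tau,n-i}\ge0\ge\mu_{\tau,i+1}+\nu_{\tau,n-i}$ for all $\tau$ and $i$. This is condition \eqref{eq:inter}. Then $V_\mu\otimes V_\nu$ has a non-zero rational $\GL_{n-1}$-invariant functional, which we normalize as in \cite[\S1.3]{JLS1}. Together with the local Rankin--Selberg integral at $s=\frac12$, divided by its $L$-factor, it defines the archimedean modular symbol $\wp_{\mu,\nu}\colon\mathcal H_\mu^\eps\otimes\mathcal H^{\eps'}_\nu\to\C$. Here $N_{n-1}(K)$ has the self-dual measure, the identity component of the maximal compact subgroup has volume one, and an orientation is fixed. On $\GL_{n-1}$ we pass from $\psi$ to $\psi^{-1}$ by left translation by $\diag(\dots,1,-1,1)$. If $\eps\eps'=(-1)^n$, then $\wp_{0,0}\ne0$ and
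\begin{equation}\label{eq:arch}
\wp_{\mu,\nu}\circ(\jmath_\mu\otimes\jmath_\nu)=\pm\,\ii^{S(\mu,\nu)}\wp_{0,0},\qquad
S(\mu,\nu)=\sum_\tau\sum_{i+k\le n}(\mu_{\tau,i}+\nu_{\tau,k}).
\end{equation}
The sign is a product over $\tau$ of signs determined by $(\mu_\tau,\nu_\tau)$ \cite[Theorem 1.6]{JLS1}.

For $n=1$ put $\kappa_0^\eps=1$. By induction on $n$, define $\kappa_0^\eps\in\mathcal H_0^\eps$ by $\wp_{0,0}(\kappa_0^\eps\otimes\kappa_0^{\eps'})=1$. Put $\kappa_\mu^\eps=\jmath_\mu(\kappa_0^\eps)$. Over $F$ we take the product of these classes over the archimedean places, in a fixed order.

\subsection{Whittaker periods}

Let $K_\infty^\circ$ be the identity component of the standard maximal compact subgroup of $\GL_n(F_\infty)$. For a small compact open subgroup $K_\fin$, put
\[
\mathcal Y_n=\GL_n(F)\backslash\GL_n(\A_F)/K^\circ_\infty K_\fin,\qquad Y_n=\mathcal Y_n/\R_{>0}.
\]
We pass to the limit over $K_\fin$ when needed. The cohomology of these spaces with coefficients in the $V_\mu$ carries the usual semilinear action of $\Aut(\C)$. This group acts on Whittaker functions on $\GL_n(\A_{F,\fin})$ by
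\[
(\alpha W)(g)=\alpha\bigl(W(t_{\alpha,n}^{-1}g)\bigr),\qquad t_{\alpha,n}=\diag(t_\alpha^{n-1},\dots,t_\alpha,1).
\]

Let $\Sigma$ be a nested sequence and let $\eps$ be admissible. For $W$ in the Whittaker model of $I(\Sigma)_\fin$, let $\cl(W)\in H^{b_n}(Y_n,V_\mu)$ be the class of the automorphic differential form whose Whittaker function is $\kappa^\eps_\mu\otimes W$. By \cite[\S\S1.3--1.4]{JLS2}, the map $\cl$ is injective, and there are non-zero numbers $\Omega^\eps({}^\alpha\Sigma)$ such that
\[
\alpha\bigl(\cl(W)/\Omega^\eps(\Sigma)\bigr)=\cl(\alpha W)/\Omega^\eps({}^\alpha\Sigma)\qquad\text{for all $\alpha$ and $W$}.
\]
This family is unique up to $\sim$. It is the \emph{Whittaker period} of $\Sigma$. For $n=1$ it is $\sim1$.

\subsection{The cup product of two Eisenstein classes}

For a nested sequence $\Pi$, let $J(\Pi)$ be the set of total ranks of its non-empty proper subsequences. Sequences $\Pi$ and $\Sigma$ of ranks $n$ and $n-1$ are \emph{separated} if every $j\in J(\Pi)$ satisfies $2\le j\le n-2$ and $j-1,j\notin J(\Sigma)$. This is automatic when $\Pi$ is cuspidal, and in that case the next result is essentially \cite[Theorem 1.2]{LLS}.

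\begin{prop}\label{prop:pair}
Let $\Pi$ and $\Sigma$ be separated nested sequences of weights $\mu$ and $\nu$ that satisfy \eqref{eq:inter}. Let $\eps,\eps'$ be admissible, with $\eps\eps'=(-1)^n$. If $L(n-1,M(\Pi)\otimes M(\Sigma))\ne0$, then
\[
L(n-1,M(\Pi)\otimes M(\Sigma))\sim\ii^{S(\mu,\nu)}\,|d_F|^{\frac12\binom{n-1}2}\,\mathcal G(\omega_\Sigma)\,\Omega^\eps(\Pi)\,\Omega^{\eps'}(\Sigma).
\]
\end{prop}

\begin{proof}
\emph{Step 1: relative classes.} The boundary of the Borel--Serre compactification $\overline Y_n$ is the union of closed hypersurfaces $\partial_j$, attached to the parabolic subgroups of type $(j,n-j)$. On a Siegel set with torus coordinates $t_1,\dots,t_n$, put $y_j=\max(1,t_j/t_{j+1})$. Up to bounded factors, $y_j$ is a function on $Y_n$, and a negative power of it is a defining function of $\partial_j$. Let $\partial_\Pi=\bigcup_{j\notin J(\Pi)}\partial_j$.

Consider the forms on $Y_n$ whose coefficients in the charts of $\overline Y_n$ have the following property: each derivative is
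\begin{equation}\label{eq:growth}
O\Bigl(\prod_jy_j^{a}\prod_{j\notin J(\Pi)}y_j^{-b}\Bigr)\quad\text{for some $a$ and all $b$}.
\end{equation}
They form a complex of fine sheaves on $\overline Y_n$. At a point of $\partial_j\subset\partial_\Pi$ its stalk is acyclic, by integration from $\partial_j$ in the normal direction. At the other points it resolves the local system, by integration in each coordinate from an interior point. So its global sections compute $H^*(\overline Y_n,\partial_\Pi;V_\mu)$.

For $j\notin J(\Pi)$, the forms in $I(\Pi)$ have zero constant term along the parabolic subgroup of type $(j,n-j)$. They therefore satisfy \eqref{eq:growth}, by \cite[Corollary I.2.12]{MW}. Thus $\cl(W)$ lifts to a relative class, which is again an eigenvector of the unramified Hecke algebra.

The eigenvalues of $\Pi$ do not occur in $H^*(\partial_\Pi,V_\mu)$. Indeed, by the Mayer--Vietoris spectral sequence and Franke's theorem \cite[Theorem 18]{Fr}, every system of eigenvalues occurring there comes from an automorphic representation of $\GL_j\times\GL_{n-j}$ with $j\notin J(\Pi)$. By \cite{JaS} this is not the system of $\Pi$. Hence the lift to a relative eigenvector is unique. It follows that the lift of $\cl/\Omega^\eps(\Pi)$ commutes with $\Aut(\C)$. The same holds for $\Sigma$.

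\emph{Step 2: the pairing.} Map $\mathcal Y_{n-1}$ to $Y_n$ by $\iota(g)=\diag(g,1)$, and to $Y_{n-1}$ by projection. The torus coordinates of $\iota(g)$ are obtained by inserting $1$ among those of $g$. So the function $H(g)=\prod_jy_j(\iota(g))$ is proper and bounds a positive power of the height of $g$. Also $y_j(\iota(g))\ll y_{j-1}(g)y_j(g)$ for $2\le j\le n-2$. Since $\Pi$ and $\Sigma$ are separated,
\begin{equation}\label{eq:height}
H(g)\ll\prod_{j\notin J(\Pi)}y_j(\iota(g))\prod_{j\notin J(\Sigma)}y_j(g)^2.
\end{equation}
Hence the inverse images of any neighbourhoods of $\partial_\Pi$ and $\partial_\Sigma$ cover the complement of a compact set. We have $b_n+b_{n-1}=\dim\mathcal Y_{n-1}$. So the cup product of two relative classes, followed by the invariant functional on $V_\mu\otimes V_\nu$, is a compactly supported class of top degree. Its integral is a topological pairing, and commutes with $\Aut(\C)$.

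By \eqref{eq:height}, the product of two forms that satisfy \eqref{eq:growth} for $\Pi$ and $\Sigma$ is rapidly decreasing on $\mathcal Y_{n-1}$. By Stokes' theorem the pairing can be computed with any such representatives, and in particular with the automorphic ones.

\emph{Step 3: unfolding.} For $\varphi\in I(\Pi)$ and $\varphi'\in I(\Sigma)$, the integral of $\varphi(\iota(g))\varphi'(g)|\det g|^s$ converges for all $s$. It agrees with the regularized period of Ichino and Yamana. Indeed, each boundary term of the latter contains the constant terms of $\varphi$ along a proper parabolic subgroup $P$ and of $\varphi'$ along $P\cap\GL_{n-1}$, and one of these vanishes. By \cite[Theorem 1.1]{IY}, the regularized period is the Rankin--Selberg integral of the two Whittaker functions.

At the finite places, use Haar measures that give volume one to the integral points. The normalization of the measure on $N_{n-1}(\A_F)$ then contributes $|d_F|^{\frac12\binom{n-1}2}$. By \eqref{eq:arch}, the pairing of $\cl(W)$ and $\cl(W')$ is
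\[
\ii^{S(\mu,\nu)}\,|d_F|^{\frac12\binom{n-1}2}\,L(n-1,M(\Pi)\otimes M(\Sigma))\,Z(W,W'),
\]
up to a non-zero rational factor that is the same for all conjugates. Here $Z$ is the product of the local integrals at the finite places, each divided by its $L$-factor. It is not identically zero \cite{JPSS}.

The local $L$-factors are compatible with $\Aut(\C)$ \cite[Proposition 3.17]{Ra}. Since $t_{\alpha,n}=\iota(t_\alpha t_{\alpha,n-1})$, a change of variable gives
\[
\alpha(Z(W,W'))={}^\alpha\omega_\Sigma(t_\alpha)^{-1}Z(\alpha W,\alpha W').
\]
So $\mathcal G(\omega_\Sigma)Z$ commutes with $\Aut(\C)$. The proposition follows, because $\ii$ and $|d_F|^{1/2}$ have rational squares.
\end{proof}

\subsection{Translation and parabolic induction}

Let $K$ be $\R$ or $\C$ again. Let $Q=LU$ be the lower triangular parabolic subgroup of type $(n_1,n_2)$, and let $\rho$ be half the sum of the positive roots. Fix permutations $w=(w_\tau)$ such that $w\rho$ is dominant for $L$. For dominant $\mu$ put
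\[
\xi=w\mu,\qquad\nu_0=w\rho-\rho,\qquad\nu=\nu_0+\xi.
\]
A superscript $L$ denotes objects for $L$, with the sign $\eps$ on both factors. We assume that the set of positions $w_\tau^{-1}\{1,\dots,n_1\}$ is taken to the corresponding set for $\bar\tau$ by $i\mapsto n+1-i$. This is the case for the two parts of a nested sequence. Then $\pi_\mu=\Ind_Q\pi^L_\nu$ (unnormalized induction), and we normalize this identification so that $\ev$ is the Jacquet integral.

By Kostant's theorem \cite[III.3.1]{BW}, $V^L_\nu$ occurs once in $H^*(\mathfrak u,V_\mu)$. More precisely, the weight $-\nu$ occurs once in $\bigwedge^*\mathfrak u^*\otimes V_\mu$, on a vector $e_w\otimes v_{-\xi}$ whose factors have weights $-\nu_0$ and $-\xi$. We take this vector to be a product over $\tau$ of fixed rational vectors, and identify it with the lowest weight vector of $V^L_\nu$. Shapiro's lemma and the Hochschild--Serre spectral sequence \cite[III.3.3]{BW} give an isomorphism $D_\mu$ from $\mathcal H^\eps_\mu$ to the line spanned by $\kappa^L_\nu$. Define $A(\mu)\in\C^\times$ by $D_\mu(\kappa^\eps_\mu)=A(\mu)\kappa_\nu^L$.

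\begin{lem}\label{lem:transl}
There are numbers $q(\mu_\tau,w_\tau)\in\Q^\times$, independent of $K$ and $\eps$, such that
\[
A(\mu)=A(0)\prod_\tau q(\mu_\tau,w_\tau)^{-1}(2\pi\ii)^{-\operatorname{ht}(\mu_\tau-w_\tau\mu_\tau)}.
\]
Here $\operatorname{ht}$ is the sum of the coefficients in the basis of simple roots.
\end{lem}

\begin{proof}
We construct a map $\Phi\colon\pi_0\to V_\mu\otimes\pi_\mu$, and compute its effect on Whittaker functionals and on cohomology.

Let $\bar B$ be the lower Borel subgroup, with Lie algebra $\bar{\mathfrak b}$ and nilradical $\bar{\mathfrak n}$. For a finite-dimensional $\bar B$-module $V$, let $\mathcal I(V)$ be the unnormalized induction of $V\otimes\nu\otimes(\eps\circ\det)$. Then $\mathcal I(V_\mu)=V_\mu\otimes\mathcal I(\C)$. Put $V'=\mathrm U(\bar{\mathfrak b})v_{-\xi}$ and $V''=\bar{\mathfrak n}V'$. The Jacquet integral maps $\mathcal I(\C)$ onto $\pi_\mu$, and $\mathcal I(V'/V'')$ onto $\pi_0$. This follows by induction in stages from the corresponding fact for $L$, for which see \cite[Lemma 2.1]{LLS} and \cite[\S2]{JLS1}.

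Suppose that $-\eta$ is a weight of $V_{\mu_\tau}$ and that $w_\tau(\mu_\tau+\rho)-\eta$ is conjugate to $\rho$. Comparing lengths gives $\eta=\xi_\tau$. So the centre of the enveloping algebra of $\mathfrak{gl}_n$ over $\Q$ contains an element $z_\tau$ that takes the value $1$ at $\rho$ and vanishes to order $\dim V_{\mu_\tau}$ at $w_\tau(\mu_\tau+\rho)-\eta$ for all the other $\eta$. We choose it depending only on $(\mu_\tau,w_\tau)$. Then $z=\bigotimes z_\tau$ kills $\mathcal I(V'')$, and defines an equivariant section
\[
\Phi\colon\mathcal I(V'/V'')\longrightarrow\mathcal I(V')\subset V_\mu\otimes\mathcal I(\C).
\]
The kernel of $\mathcal I(V'/V'')\to\pi_0$ has smaller Gelfand--Kirillov dimension than $\pi_\mu$. As in \cite[Lemma 2.3]{LLS}, $\Phi$ therefore descends to a map $\pi_0\to V_\mu\otimes\pi_\mu$.

Let $f\in\mathcal I(V'/V'')$ be compactly supported in the open cell, and regard it as a function on $N_n(K)$. Then $\Phi f=z\tilde f$, where $\tilde f(u)=f(u)v_{-\xi}$. By the Poincar\'e--Birkhoff--Witt theorem, $z_\tau$ is a sum of products $YX$, with $Y\in\mathrm U(\bar{\mathfrak b})$ and $X\in\mathrm U(\mathfrak n)$ rational and of opposite weights. It follows that $\ell_\mu(\Phi f(u))$ is obtained from $f$ by the right-invariant differential operator $\bigotimes X_\tau$, where $X_\tau\in\mathrm U(\mathfrak n)$ is rational of weight $\mu_\tau-\xi_\tau$. The differential of $\psi$ takes the value $2\pi\ii$ on each simple root vector. Integrating against $\psi^{-1}$ gives
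\[
(\ell_\mu\otimes\ev)(\Phi f)=c\cdot\ev(f),\qquad c=\prod_\tau q(\mu_\tau,w_\tau)(2\pi\ii)^{\operatorname{ht}(\mu_\tau-\xi_\tau)},
\]
with $q(\mu_\tau,w_\tau)\in\Q$. A Whittaker functional is determined by its values on such $f$ \cite[Theorem 15.4.1]{Wa}. Hence $\Phi=c\,\jmath_\mu$.

Now put $V'_Q=\mathrm U(\mathfrak q)v_{-\xi}$, so that $V_Q'/\mathfrak uV_Q'=V^L_\xi$ and $V''\subset\mathfrak uV'_Q$. The map $\Phi$ takes values in $\Ind_Q(V_Q'\otimes\pi_\nu^L)$. Its projection to $\Ind_Q(V_\xi^L\otimes\pi^L_\nu)$ is induced from the map $\jmath'\colon\pi^L_{\nu_0}\to V^L_\xi\otimes\pi^L_\nu$ that comes from the inclusion $\C v_{-\xi}\subset V^L_\xi$. This map satisfies $(\ell_\xi\otimes\ev)\circ\jmath'=\ev$.

For each of $V=V_\mu$, $V'_Q$ and $V^L_\xi$, only the $V^L_\nu$-isotypic part of $H^*(\mathfrak u,V)$ contributes to the cohomology of $\Ind_Q(V\otimes\pi^L_\nu)$, by Wigner's lemma. In all three cases this part is generated by $e_w\otimes v_{-\xi}$. In the last case it is the Cartan component of $V^L_{\nu_0}\otimes V^L_\xi$. Let $\mathrm{pr}$ be the projection onto that component. By naturality,
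\[
D_\mu\circ\Phi=\mathrm{pr}\circ(1\otimes\jmath')\circ D_0.
\]
Since $\ell_\nu\circ\mathrm{pr}=\ell_{\nu_0}\otimes\ell_\xi$, the uniqueness of translation maps gives $\mathrm{pr}\circ(1\otimes\jmath')\circ\jmath^L_{\nu_0}=\jmath^L_\nu$. Therefore $D_\mu\Phi(\kappa^\eps_0)=A(0)\kappa^L_\nu$, that is, $cA(\mu)=A(0)$. In particular $c\neq0$.
\end{proof}

\subsection{Whittaker periods of isobaric sums}

A \emph{local constant} will mean a constant family $\prod_{v\mid\infty}a(F_v,n,\eps_v)$, where the non-zero number $a(F_v,n,\eps_v)$ depends only on $n$, on $\eps_v$, and on whether $v$ is real or complex.

\begin{prop}\label{prop:sum}
Let the nested sequence $\Sigma$ be the concatenation of sequences $\Sigma_1$ and $\Sigma_2$ of ranks $n_1$ and $n_2$. Let $\eps$ be admissible, and put $\eps_2=(-1)^{n_1}\eps$. Then
\[
\Omega^\eps(\Sigma)\sim C'\cdot L_\fin(1,M(\Sigma_1)^\vee\otimes M(\Sigma_2))\,\Omega^\eps(\Sigma_1)\,\Omega^{\eps_2}(\Sigma_2)\,\mathcal G(\omega_{\Sigma_1})^{n_2},
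\]
where $C'$ depends only on $F$, $\eps$ and the Hodge numbers of $\Sigma_1$ and $\Sigma_2$. For an outer decomposition, $C'$ is a local constant times $(2\pi\ii)^{-h}\Delta^{n_2}$, where $h=\sum_\tau\sum_{1<j<n}(\mu_{\tau,j}-\mu_{\tau,n})$.
\end{prop}

\begin{proof}
The $L$-value is finite and non-zero, because the motivic weights are non-increasing and no two blocks differ by a twist $|\det|^s$. Put $\Sigma_2'=\Sigma_2|\det|^{n_1}$. This twist multiplies $V\otimes I(\Sigma_2)_\infty$ by $\mathrm{sgn}^{n_1}$, where $V$ is the coefficient system. It is compatible with translation maps and with $\Aut(\C)$. So $\Omega^\eps(\Sigma_2')\sim\Omega^{\eps_2}(\Sigma_2)$ up to a constant determined by $F,n_1,n_2,\eps$, and this constant is $1$ for even $n_1$.

We have $I(\Sigma)=\Ind_Q(I(\Sigma_1)\otimes I(\Sigma_2'))$. Let $f$ belong to the finite part of this induced representation, with values in the Whittaker model for $L$. Let $x(f)$ be the class of the Eisenstein series built from $f$ and $D_\mu^{-1}(\kappa^L_\nu)$. Up to a sign from the K\"unneth formula, which is the same for all conjugates, the latter class is $A^{-1}\kappa^\eps_\mu$, where $A=\prod_vA(\mu_v)$.

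We first restrict $x(f)$ to the boundary face attached to $Q$. The cohomology of this face is induced from $H^*(Y_{n_1}\times Y_{n_2},H^*(\mathfrak u,V_\mu))$, compatibly with $\Aut(\C)$, and restriction is computed by the constant term (cf.\ \cite[Chapter 4]{HR}). In the constant term, $f$ is the only summand on which the Hecke algebra of $L$ acts as it does on $I(\Sigma_1)\otimes I(\Sigma_2')$, by \cite{JaS}. So the corresponding component of the restriction is $\cl^L\circ f$, followed by Kostant's embedding. This expression is injective in $f$.

An automorphism $\alpha$ permutes the factors of $e_w\otimes v_{-\xi}$, with a Koszul sign $s_\alpha$ determined by the Hodge numbers. The spaces of classes $x(f)$ for the conjugates of $\Sigma$ are permuted by $\Aut(\C)$. We conclude that
\[
f\longmapsto s\cdot x(f)\big/\bigl(\Omega^\eps(\Sigma_1)\Omega^\eps(\Sigma_2')\bigr)
\]
commutes with $\Aut(\C)$, where $s=(s_\alpha)$.

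Next we compute the Whittaker coefficient \cite[Chapter 7]{Sh}. Let $\mathcal Jf$ be the product of the Jacquet integrals of $f$ at the finite places, each multiplied by the local factor of the $L$-value in the statement. Then
\[
x(f)=\pm A^{-1}|d_F|^{-n_1n_2/2}\,L_\fin(1,M(\Sigma_1)^\vee\otimes M(\Sigma_2))^{-1}\cl(\mathcal Jf).
\]
The local Jacquet integrals reduce to finite sums, and $t_{\alpha,n}=\diag(t_\alpha^{n_2}t_{\alpha,n_1},t_{\alpha,n_2})$. Hence $\alpha(\mathcal Jf)={}^\alpha\omega_{\Sigma_1}(t_\alpha)^{-n_2}\mathcal J(\alpha f)$, so that $\mathcal G(\omega_{\Sigma_1})^{n_2}\mathcal J$ commutes with $\Aut(\C)$. Comparing the two computations gives the formula, with $C'$ equal to $sA|d_F|^{n_1n_2/2}$ times the constant of the twist.

In the outer case $|d_F|^{n_1n_2/2}$ is rational. Every factor of $e_w$ has degree $n_2$, so $s_\alpha=(\alpha(\Delta)/\Delta)^{n_2}$, and $s\sim\Delta^{n_2}$. Finally we apply Lemma~\ref{lem:transl}. The heights add up to $h$. The rational number $\prod_\tau q(\mu_\tau,w_\tau)$ is the same for all conjugates, and the product of the numbers $A(0)$ is a local constant.
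\end{proof}

\section{Non-vanishing of central values}\label{sec:nv}

In this section $k$ is a totally real field with ad\`ele ring $\A$. If $\Pi$ is tempered at all places and $\Xi$ is unitary cuspidal, the local factors of $L(s,\Pi\times\Xi)$ are finite at $s=\frac12$. So it does not matter below whether $L$-functions are partial or complete.

\begin{prop}\label{prop:nv}
For each $m\ge1$ there is $B_0=B_0(m,k)$ with the following property. Let $\Xi_1,\dots,\Xi_r$ be unitary cuspidal representations over $k$ of total rank at most $m$. Let $a_1>\dots>a_m>a_{m+1}=0$ be integers with $a_i-a_{i+1}\ge B_0$. Then there is a tempered cuspidal representation $\Pi$ of $\GL_{2m+1}(\A)$, with parameter $1\oplus\bigoplus_{i\le m}\Ind_{\C^\times}^{W_\R}(z/\bar z)^{a_i}$ at every real place, such that $L(\frac12,\Pi\times\Xi_i)\ne0$ for all $i$.
\end{prop}

It is important that $B_0$ does not depend on the $\Xi_i$.

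\begin{proof}
After deleting repetitions and adding characters, we may assume that the $\Xi_i$ are distinct and of total rank $m$. Choose a character $\eta$ of finite order that equals $\mathrm{sgn}^m$ at the real places, and whose square is ramified at a place where all the $\Xi_i$ are unramified. Replace $\Xi_i$ by $\Xi_i\otimes\eta$. Then $\Xi_1,\dots,\Xi_r,\Xi_1^\vee,\dots,\Xi_r^\vee$ are pairwise non-isomorphic. It suffices to find $\Pi$ for these new representations with $\mathrm{sgn}^m$ in place of the summand $1$, and then to twist $\Pi$ by $\eta$. Put $\Xi=\boxplus\,\Xi_i$.

Let $G=\mathrm{Sp}_{2m}$, with Siegel parabolic subgroup $P=\GL_m\ltimes U$ and standard maximal unipotent subgroup $N$. Let $\widetilde G$ be its metaplectic cover. Let $\omega$ be the Weil representation, with theta series $\theta_\phi$, and let $\gamma$ be the Weil factor in the action of the cover of $\GL_m$. Let $I(\Xi)$ be the normalized induction of $\gamma^{-1}\otimes\Xi$ to $\widetilde G(\A)$. Let $E(f,s)$ be the Eisenstein series attached to $f\in I(\Xi)$ and the twist $|\det|^s$. The point $s=0$ lies on the unitary axis, so $E(f,s)$ is holomorphic there \cite[IV.1.11]{MW}. The product $\Psi=\theta_\phi E(f,0)$ is a function on $G(k)\backslash G(\A)$.

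\emph{Step 1: a local decomposition.} For each place $v$, there is a generic character $\psi_N$ and an isomorphism of unitary representations
\begin{equation}\label{eq:mackey}
\omega_v\otimes I(\Xi_v)\cong L^2(N(k_v)\backslash G(k_v),\psi_N).
\end{equation}
To see this, let $P_m\subset\GL_m$ be the mirabolic subgroup. The representation $\omega_v\otimes\gamma^{-1}$ of $P$ on $L^2(k_v^m\setminus\{0\})$ is induced from a character $\psi_U$ of $P_mU$. This character is non-trivial on the root group of the long simple root. So the left side of \eqref{eq:mackey} is induced from $\Xi_v|_{P_m}\otimes\psi_U$. As $\Xi_v$ is unitary and generic, $\Xi_v|_{P_m}$ is induced from a generic character of $N_m$ \cite{JaS,Be,Ba}. Induction in stages gives \eqref{eq:mackey}.

\emph{Step 2: local components.} Let $S$ consist of the real places and one place $v_0\mid2$. For real $v$, let $\varrho_v$ be the $\psi_N$-generic discrete series representation with infinitesimal character $(a_1,\dots,a_m)$ \cite{Ko}.

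Let $k'/k_{v_0}$ be the unramified extension of degree $2m+1$, with maximal ideal $\mathfrak p$. The group $(1+\mathfrak p)/(1+\mathfrak p^2)$ has exponent two. By the normal basis theorem it has a character with trivial stabilizer in the Galois group. Extend this to a quadratic character of $k'^\times$, induce it to the Weil group of $k_{v_0}$, and twist by the determinant. We get an irreducible parameter with values in $\mathrm{SO}_{2m+1}(\C)$. By local descent \cite{JiS}, the corresponding supercuspidal representation of $\GL_{2m+1}(k_{v_0})$ is the lift of a $\psi_N$-generic supercuspidal representation $\varrho_{v_0}$ of $G(k_{v_0})$.

Generic discrete series representations have square-integrable Whittaker functions \cite[15.3.4]{Wa}. The Whittaker functions of $\varrho_{v_0}$ are compactly supported modulo $N$. By \eqref{eq:mackey}, $\varrho_S=\bigotimes_{v\in S}\varrho_v$ is therefore a direct summand of $\omega_S\otimes I(\Xi_S)$. Choose a $K$-finite unit vector $u$ in $\varrho_S$. Let $\mathsf e(g)$ be $\overline{\langle\varrho_S(g)u,u\rangle}$ multiplied by the formal degree.

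Given $a>0$, we have $\mathsf e(g)\ll\|g\|^{-a}$ once $B_0$ is large enough, and likewise for the derivatives of $\mathsf e$ \cite{TV}. The function $\mathsf e$ then acts on every unitary representation as the orthogonal projection onto the copies of $u$ in the $\varrho_S$-isotypic part. In particular
\begin{equation}\label{eq:nonzero}
(\omega_S\otimes I(\Xi_S))(\mathsf e)\ne0.
\end{equation}

The series $\theta_\phi$, even with absolute values inside the sum, has moderate growth with an exponent depending only on $m$ and $k$. The same holds for $E(f,0)$ and the summands of its constant terms, because their cuspidal exponents are unitary \cite[Lemma I.4.1]{MW}. We fix $B_0$ so large that the integrals against $\mathsf e$ below converge absolutely. This choice depends only on $m$ and $k$.

\emph{Step 3: a non-zero cusp form.} Write $G_S=\prod_{v\in S}G(k_v)$, and put
\[
\varphi(x)=\int_{G_S}\mathsf e(g)\Psi(xg)\,dg.
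\]
We claim that $\varphi\ne0$ for some $K$-finite $\phi$ and $f$. Suppose not. We may translate $f$ at the places outside $S$, so
\begin{equation}\label{eq:vanish}
\int_{G_S}\mathsf e(g)\,\theta_\phi(g)\,E(f,0)(yg)\,dg=0
\end{equation}
for all $y\in\widetilde G(\A^S)$. The left side is continuous in $y\in\widetilde G(\A)$ and left invariant under $G(k)$. By weak approximation it vanishes for all $y$.

Take the constant term in $y$ along the parabolic subgroup from which the cuspidal datum $\bigotimes\Xi_i$ is induced. Its summands belong to pairwise non-isomorphic cuspidal representations of the Levi subgroup, obtained by permuting and dualizing the $\Xi_i$. So each summand vanishes, and \eqref{eq:vanish} holds with $f$ in place of $E(f,0)$.

Now fix $z\in k^m$, and let the component of $\phi$ outside $S$ be the characteristic function of a shrinking neighbourhood of $z$. By dominated convergence we may replace $\theta_\phi(g)$ by $(\omega_S(g)\phi_S)(z)$. Thus
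\[
\int_{G_S}\mathsf e(g)\,(\omega_S(g)\phi_S)(z)\;I(\Xi_S)(g)f_S\,dg=0
\]
for all $z\in k^m$, and by continuity for all $z\in\prod_{v\in S}k_v^m$. The vectors $\phi_S\otimes f_S$ span a dense subspace, so this contradicts \eqref{eq:nonzero}. The claim follows.

The function $\varphi$ is an automorphic form. It is cuspidal, because $\varrho_{v_0}$ is supercuspidal, and it lies in the $\varrho_S$-isotypic part. Since $\mathsf e$ is a self-adjoint idempotent, $\int\bar\varphi\,\Psi=\int|\varphi|^2\ne0$. So there are an irreducible cuspidal representation $\varrho$ of $G(\A)$, with component $\varrho_S$, and a form $\varphi_0\in\varrho$ with $\int\bar\varphi_0\Psi\ne0$. We may take all the data to be pure tensors.

\emph{Step 4: the central value.} The integral $\int\bar\varphi_0\,\theta_\phi\,E(f,s)$ is the Rankin--Selberg integral of Gelbart and Piatetski-Shapiro \cite[Part B]{GPR}; see \cite{GRS} for isobaric $\Xi$. It unfolds to the Whittaker model, so $\varrho$ is globally generic. Let $\Pi$ be its lift to $\GL_{2m+1}$ \cite{CKPS}. It is self-dual, and cuspidal because $\Pi_{v_0}$ is supercuspidal. It has the required archimedean parameters. By \cite[Theorem 1.2]{Ca} and quadratic base change it is tempered everywhere. So is $\varrho$, by the description of the local lift in \cite[\S7]{CKPS}. For a large finite set $T$ of places, we have
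\[
\int\bar\varphi_0\,\theta_\phi\,E(f,s)=\frac{L^T(s+\frac12,\Pi\times\Xi)}{L^T(2s+1,\Xi,\mathrm{Sym}^2)}\prod_{v\in T}Z_v(s).
\]

The local integrals $Z_v(s)$ are holomorphic at $s=0$. Indeed, the exponents of $\Xi_v$ are bounded by some $\beta<\frac12$. By the Iwasawa decomposition and the standard bounds for Whittaker functions, $Z_v(s)$ is dominated by an integral of $\prod_i|t_i|^{\operatorname{Re}s+1/2-\beta-\epsilon}$ over the diagonal torus, against a function that decreases rapidly as any of $|t_1/t_2|,\dots,|t_{m-1}/t_m|,|t_m|$ tends to infinity. This converges near $s=0$. The denominator does not vanish at $s=0$ \cite{Sh97,Sh}. Hence $L^T(\frac12,\Pi\times\Xi)\ne0$. Each factor $L^T(s,\Pi\times\Xi_i)$ is entire, so none of them vanishes at $\frac12$.
\end{proof}

The next theorem contains Theorem~\ref{thm:nvintro}.

\begin{thm}\label{thm:nv}
Let $\Xi_1,\dots,\Xi_r$ be unitary cuspidal representations over $k$. Let $e,B\ge1$ be integers, and put $x_0=(e-1)/2$. There is an isobaric sum $\Pi$ of tempered cuspidal representations, each of rank at least $B$, with the following properties.
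\begin{enumerate}
\item At every real place the type of $\Pi$ is the same set
\[
\{-x_0,-x_0+1,\dots,x_0\}\cup\{\pm x_1,\dots,\pm x_t\},
\]
without multiplicities, where the $x_i-x_{i-1}$ are integers $\ge B$. If $e$ is odd, the one-dimensional summand of the parameter is trivial.
\item $L(\frac12,\Pi\times\Xi_i)\ne0$ for all $i$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $m$ larger than $B$ and than twice the total rank of the $\Xi_i$. We construct in turn one summand $\Pi_c$ for each $c\in x_0+\Z$ with $0\le c\le x_0$. Each time we choose integers $a_i$ as in Proposition~\ref{prop:nv}. We take their gaps larger than $B_0$, and larger than $B+e$ plus every exponent already used. For $c=0$, that proposition gives $\Pi_0$ directly.

Let $c>0$, and put $K=k(\ii)$. Choose a unitary Hecke character $\chi$ of $K$ whose archimedean components are $(z/\bar z)^{c+a_1}$. Apply Proposition~\ref{prop:nv} to the cuspidal summands of the $\AI_{K/k}(\Xi_{i,K}\otimes\chi)$, where the subscript denotes base change. Call the result $\Pi'$, and put $\Pi_c=\AI_{K/k}(\Pi'_K\otimes\chi)$. Then
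\[
L(\tfrac12,\Pi_c\times\Xi_i)=L(\tfrac12,\Pi'\times\AI_{K/k}(\Xi_{i,K}\otimes\chi))\ne0.
\]
The type of $\Pi_c$ consists of the distinct numbers $\pm(c+a_1+a)$, with $a\in\{0,\pm a_1,\dots,\pm a_m\}$. Those of least absolute value are $\pm c$. The representation $\Pi'_K$ is cuspidal because its rank is odd, and $\Pi'_K\otimes\chi$ is not Galois invariant. So $\Pi_c$ is cuspidal. The sum of the $\Pi_c$ has the required properties.
\end{proof}

\section{Motivic interpretation of Whittaker periods}\label{sec:proof}

From now on we assume (C) and (D). For a nested sequence $\Sigma$ and an admissible $\eps$, put
\[
R^\eps(\Sigma)=\Omega^\eps(\Sigma)/\mathbf c^\eps(M(\Sigma)).
\]
We must show that $R^\eps(\pi)\sim1$. This is clear in rank one.

\subsection{Two relations}

\begin{lem}\label{lem:rel}
{\rm(1)} Under the hypotheses of Proposition~\ref{prop:pair}, we have $R^\eps(\Pi)R^{\eps'}(\Sigma)\sim1$.

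{\rm(2)} In the situation of Proposition~\ref{prop:sum}, we have $R^\eps(\Sigma)\sim C''R^\eps(\Sigma_1)R^{\eps_2}(\Sigma_2)$, where $C''$ depends only on $F$, $\eps$ and the Hodge numbers of $\Sigma_1$ and $\Sigma_2$. For an outer decomposition, $C''$ is a local constant.
\end{lem}

\begin{proof}
(1) Put $M=M(\Pi)$ and $N=M(\Sigma)$. The archimedean factor of $L(n-1,M\otimes N)$ is
\[
\prod_\tau\prod_{i+k\le n}\Gamma_\C(n-1-p_{\tau,i}-r_{\tau,k})\sim\ii^T(2\pi\ii)^{-T},
\]
where $T$ is the sum of the arguments. We have
\[
T=d(n-1)\tbinom n2-\lambda(M)-\lambda(N)-t(N)=S(\mu,\nu)+d\tbinom{n+1}3.
\]
Now (D), Proposition~\ref{prop:mot}(1) and \eqref{eq:delta} give
\[
L(n-1,M\otimes N)\sim\ii^{T}\Delta^{\binom n2}\,\mathcal G(\omega_\Sigma)\,(2\pi\ii)^{\lambda(M)+\lambda(N)}P^\eps(M)P^{\eps'}(N).
\]
Compare this with Proposition~\ref{prop:pair}. The assertion follows from $|d_F|^{1/2}=\pm\ii^{r_2}\Delta$ and the resulting relation
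\[
\gamma_n\gamma_{n-1}\sim\ii^{\,d\binom{n+1}3}\,\Delta^{\binom n2}\,|d_F|^{\frac12\binom{n-1}2}.
\]

(2) Put $M_i=M(\Sigma_i)$ and $M=M_1\oplus M_2$. Divide Proposition~\ref{prop:sum} by Proposition~\ref{prop:mot}(2), and use (D) and \eqref{eq:delta}. We get the relation with
\[
C''=\frac{C'}{C}\cdot\frac{\gamma_{n_1}\gamma_{n_2}}{\gamma_n}\,(2\pi\ii)^{\lambda(M_1)+\lambda(M_2)-\lambda(M)+n_2t(M_1)}.
\]
In the outer case the exponent is $\sum_\tau\sum_{1<j<n}(p_{\tau,n}-p_{\tau,j})=h+d\binom{n-1}2$, so $h$ cancels. The total power of $\Delta$ is even. The remaining exponents of $\ii$ and $2\pi\ii$ are linear in $d$ and $r_2$, with coefficients depending only on $n$. So $C''$ is a local constant, up to $\Q^\times$.
\end{proof}

\subsection{Elementary sequences}

Let $\pi$ be cuspidal of rank $n$ and motivic weight $\ww$. Condition \eqref{eq:inter} says that $r_{\tau,k}$ lies in the interval of integers
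\[
I_{\tau,k}=[\,n-1-p_{\tau,n+1-k},\ n-2-p_{\tau,n-k}\,].
\]
This interval has $\mu_{\tau,n-k}-\mu_{\tau,n+1-k}+1$ elements. The reflection $r\mapsto2n-3-\ww-r$ maps it onto $I_{\bar\tau,n-k}$.

\begin{lem}\label{lem:two}
Theorem~\ref{thm:main} holds for $n=2$ over every number field.
\end{lem}

\begin{proof}
If $F_1$ is totally real, put $r_\tau=\lfloor(1-\ww)/2\rfloor$. If $F_1$ is CM, fix a CM type of $F_1$. Let $r_\tau$ be the least element of $I_{\tau,1}$ when $\tau|_{F_1}$ is in the CM type, and the greatest element otherwise. In both cases $r_\tau\in I_{\tau,1}$, and Lemma~\ref{lem:exist} gives a character $\chi$ with Hodge numbers $r_\tau$ and sign $\eps$. By Rohrlich's theorem \cite{Ro} (see also \cite{FH}), we can twist $\chi$ by a character of finite order, trivial at infinity, so that $L(1,M(\pi)\otimes M(\chi))\ne0$. Now apply Lemma~\ref{lem:rel}(1).
\end{proof}

\begin{prop}\label{prop:elem}
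Over every number field, $R^\eps(\Sigma)\sim1$ for every elementary sequence $\Sigma$ and every admissible $\eps$.
\end{prop}

\begin{proof}
Remove the blocks one at a time, starting from the first. Each step is an outer decomposition. By Lemmas~\ref{lem:rel}(2) and \ref{lem:two},
\[
R^\eps(\Sigma)\sim\prod_{v\mid\infty}a(F_v,n,\eps_v),
\]
where the numbers $a(\R,n,\pm1)$ and $a(\C,n)$ do not depend on $F$ or $\Sigma$. It remains to show that they are rational. For this it suffices to find, over $F=\Q$ and over $F=\Q(\ii)$, one elementary sequence with $R^\eps\sim1$ for each rank and each signature.

Let $\pi_n$ be the $(n-1)$-th symmetric power of the cusp form of level one and weight twelve, with Hodge numbers $0,11,\dots,11(n-1)$. It is cuspidal over $\Q$ by \cite{NT}. It stays cuspidal over $\Q(\ii)$, because it is unramified at $2$. Let $\mathcal S_n$ be the set of its twists by characters of finite order and by integral powers of $|\det|$.

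The pair $(\pi_n,\pi_{n-1}|\det|^{10(n-1)})$ satisfies \eqref{eq:inter}. Its $L$-value is $L(\frac{11}2,\pi_n^u\times\pi_{n-1}^u)$, which is non-zero. These properties persist under twists of finite order, and under opposite twists by powers of $|\det|$. The sign of the member of odd rank can be changed at will by a twist of finite order. So Lemma~\ref{lem:rel}(1) and induction on $n$ give $R^\eps\sim1$ on $\mathcal S_n$, for all admissible $\eps$.

Now fix $n$ and $\eps'$. By Lemma~\ref{lem:exist}, there is an elementary sequence $\Sigma$ with the Hodge types of $\pi_{n-1}|\det|^{10(n-1)}$ for which $\eps'$ is admissible. Pair it with a twist of $\pi_n$ by a character of finite order for which $(-1)^n\eps'$ is admissible. The $L$-value is again non-zero, so $R^{\eps'}(\Sigma)\sim1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} in case (b)}

By Lemma~\ref{lem:two} we may assume that $\mu$ is regular. Then every $I_{\tau,k}$ has at least two elements. Let $r_{\tau,k}$ be the least element of $I_{\tau,k}$ for $k<n/2$, and the second greatest element for $k>n/2$. Then
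\[
r_{\tau,k}+r_{\bar\tau,n-k}=\ww',\qquad\text{where }\ww'=2n-4-\ww.
\]
Suppose that $n$ is even and $k=n/2$. If $F_1$ is CM, take the least element on a CM type and the second greatest element off it. This again gives the weight $\ww'$. If $F_1$ is totally real, the intervals $I_{\tau,n/2}$ are symmetric about $(\ww'+1)/2$, and we take $r_{\tau,n/2}=\lfloor\ww'/2\rfloor$.

Lemma~\ref{lem:exist}, applied to each block, gives an elementary sequence $\Sigma$ with these Hodge numbers for which $\eps'=(-1)^n\eps$ is admissible. Its blocks have motivic weight at most $\ww'$. Hence $L(n-1,M(\pi)\otimes M(\Sigma))$ is a product of values $L(s,\pi^u\times\Sigma_i^u)$ with $s\ge1$, and is non-zero. Lemma~\ref{lem:rel}(1) and Proposition~\ref{prop:elem} give $R^\eps(\pi)\sim1$. \qed

\subsection{Proof of Theorem~\ref{thm:main} in case (a)}

Let $k$ be as in (B). Let $\pi'$ be an elementary sequence with the Hodge types of $\pi$, and with the same sign if $n$ is odd. By Proposition~\ref{prop:elem}, it suffices to prove $R^\eps(\pi)\sim R^\eps(\pi')$.

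\emph{Step 1: filling the gaps of $\pi$.} Choose an interval of integers that is symmetric about $\ww/2$, contains all the $p_{\tau,i}$, and has $n'>n$ elements. Then $n'\equiv\ww+1\pmod 2$. By Lemma~\ref{lem:exist}, there is an elementary sequence $\Sigma^\flat$, with blocks of motivic weight $\ww$, whose Hodge numbers at $\tau$ are the elements of this interval other than the $p_{\tau,i}$. If $n'-n$ is odd, we give it the sign $\eps$. Then $\eps$ is admissible for $(\pi,\Sigma^\flat)$ and for $(\pi',\Sigma^\flat)$.

\emph{Step 2: the sequence $\Pi$.} If $\ww$ is odd, choose a character $\eta$ of finite order with $\eta_v(-1)=(-1)^{(\ww-1)/2}\eps_v$ at the real places. Otherwise put $\eta=1$. Let the $\Xi_i$ be the cuspidal summands of the representations $\AI_{F/k}(\vartheta^u\otimes\eta)$, where $\vartheta$ runs over $\pi$ and the blocks of $\pi'$ and $\Sigma^\flat$. They are unitary, as one sees at infinity. Apply Theorem~\ref{thm:nv} with $e=n'-1$ and $B=[F:k](n'+2)$, and call the result $\Pi^+$. Let $\Pi^u$ be its base change to $F$, twisted by $\eta$. It has rank $N=n'-1+2t$. Comparing partial $L$-functions over $F$ and $k$ gives
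\begin{equation}\label{eq:central}
L(\tfrac12,\Pi^u\times\vartheta^u)\ne0\qquad\text{for all the above $\vartheta$}.
\end{equation}

Every cuspidal summand of $\Pi^u$ has rank at least $n'+2$. Indeed, let $\Pi_1$ be a cuspidal summand of the base change of a summand $\Pi_1^+$ of $\Pi^+$. Then $L^T(s,\Pi_1^+\times\AI_{F/k}(\Pi_1^\vee))$ has a pole at $s=1$. So $\Pi^+_1$ is a summand of $\AI_{F/k}(\Pi_1)$, and $\Pi_1$ has rank at least $B/[F:k]$.

Put $\ww_\Pi=2N-3-\ww$. For $x$ in the type of $\Pi^u$, the numbers $\ww_\Pi/2-x$ are distinct integers. So the summands of $\Pi^u$ are the unitary twists of the blocks of a nested sequence $\Pi$, all of motivic weight $\ww_\Pi$. The rank $N$ is odd exactly when $\ww$ is. In that case $\Pi$ has sign $-\eps$, by \eqref{eq:sign} and the choice of $\eta$. Thus $(-1)^N\eps$ is always admissible for $\Pi$.

\emph{Step 3: filling the outer gaps of $\Pi$.} We have $t\ge2$, since $N\ge n'+2$. By Lemma~\ref{lem:exist}, there is a cuspidal representation $\Sigma^\sharp$ of rank $2t-2$ and motivic weight $\ww-2$ whose Hodge numbers at every $\tau$ are
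\[
\tfrac\ww2-x_i-\tfrac52\quad\text{and}\quad\tfrac\ww2+x_i+\tfrac12\qquad(1\le i\le t-1).
\]
Put
\[
\Sigma=(\pi,\Sigma^\flat,\Sigma^\sharp),\qquad\Sigma'=(\pi',\Sigma^\flat,\Sigma^\sharp).
\]
These sequences have rank $N-1$. As $(p,q)$ runs over the Hodge types of either of them at $\tau$, exactly one number $\ww/2-p$ falls between any two neighbouring elements of the type of $\Pi^u$. The number $q-\ww/2$ falls in the same gap. So $\Sigma$ and $\Sigma'$ are nested, and $\eps$ is admissible for both.

The inequality $(\ww_\Pi/2-x)+p<N-1$ is equivalent to $\ww/2-p>-x$. The type of $\Pi^u$ is symmetric about $0$, so \eqref{eq:inter} holds for $(\Pi,\Sigma)$ and $(\Pi,\Sigma')$. Both pairs are separated, because
\[
J(\Pi)\subset[n'+2,N-n'-2],\qquad J(\Sigma)\cup J(\Sigma')\subset[1,n']\cup[N-1-n',N-2].
\]

\emph{Step 4: comparison.} The value $L(N-1,M(\Pi)\otimes M(\Sigma))$ is a product of values \eqref{eq:central} and of $L(\frac32,\Pi^u\times(\Sigma^\sharp)^u)$. So it is non-zero, and the same is true for $\Sigma'$. Lemma~\ref{lem:rel}(1) gives
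\[
R^\eps(\Sigma)\sim R^{(-1)^N\eps}(\Pi)^{-1}\sim R^\eps(\Sigma').
\]
Apply Lemma~\ref{lem:rel}(2) to both sides, with $\Sigma_2=(\Sigma^\flat,\Sigma^\sharp)$. The two factors $C''$ agree, because $\pi$ and $\pi'$ have the same Hodge numbers. The factor $R^{\eps_2}(\Sigma_2)$ cancels. Hence $R^\eps(\pi)\sim R^\eps(\pi')\sim1$. \qed

\begin{rem}\label{rem:conv}
The proof of Lemma~\ref{lem:rel}(1) can be read backwards. Let $\pi$ and $\pi'$ be interlacing cuspidal representations of $\GL_n$ and $\GL_{n-1}$. Suppose that both satisfy the formula of Theorem~\ref{thm:main}, and that \eqref{eq:delta} holds for $\pi'$. Then Propositions~\ref{prop:mot}(1) and \ref{prop:pair} give
\[
L_\fin(n-1,M(\pi)\otimes M(\pi'))\sim c(M(\pi)\otimes M(\pi'),n-1)
\]
whenever the left side is non-zero. This is the converse mentioned in Remark~\ref{rem:limits}.
\end{rem}

\begin{thebibliography}{CKPS}

\bibitem[AC]{AC} J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, 1989.

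\bibitem[Ba]{Ba} E.~M.~Baruch, \emph{A proof of Kirillov's conjecture}, Ann. of Math. 158 (2003).

\bibitem[Be]{Be} J.~Bernstein, \emph{$P$-invariant distributions on $\GL(N)$ and the classification of unitary representations of $\GL(N)$ (non-archimedean case)}, in Lecture Notes in Math. 1041, 1984.

\bibitem[BW]{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.

\bibitem[Ca]{Ca} A.~Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012).

\bibitem[Ch]{Ch} S.-Y.~Chen, \emph{Algebraicity of ratios of Rankin--Selberg $L$-functions and applications to Deligne's conjecture}, arXiv:2205.15382.

\bibitem[Cl]{Cl} L.~Clozel, \emph{Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.

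\bibitem[CKPS]{CKPS} J.~Cogdell, H.~Kim, I.~Piatetski-Shapiro and F.~Shahidi, \emph{Functoriality for the classical groups}, Publ. Math. IH\'ES 99 (2004).

\bibitem[De]{De} P.~Deligne, \emph{Valeurs de fonctions $L$ et p\'eriodes d'int\'egrales}, in Proc. Sympos. Pure Math. 33, Part 2, 1979.

\bibitem[Fr]{Fr} J.~Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).

\bibitem[FH]{FH} S.~Friedberg and J.~Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\GL(2)$}, Ann. of Math. 142 (1995).

\bibitem[GPR]{GPR} S.~Gelbart, I.~Piatetski-Shapiro and S.~Rallis, \emph{Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. 1254, 1987.

\bibitem[GRS]{GRS} D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem[GH]{GH} H.~Grobner and M.~Harris, \emph{Whittaker periods, motivic periods, and special values of tensor product $L$-functions}, J. Inst. Math. Jussieu 15 (2016).

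\bibitem[GL]{GL} H.~Grobner and J.~Lin, \emph{Special values of $L$-functions and the refined Gan--Gross--Prasad conjecture}, Amer. J. Math. 143 (2021).

\bibitem[HN]{HN} T.~Hara and K.~Namikawa, \emph{A motivic interpretation of Whittaker periods for $\GL_n$}, arXiv:2208.08716.

\bibitem[HR]{HR} G.~Harder and A.~Raghuram, \emph{Eisenstein cohomology for $\GL_N$ and the special values of Rankin--Selberg $L$-functions}, Ann. of Math. Stud. 203, 2020.

\bibitem[HL]{HL} M.~Harris and J.~Lin, \emph{Period relations and special values of Rankin--Selberg $L$-functions}, in Progr. Math. 323, 2017.

\bibitem[He]{He} G.~Henniart, \emph{Induction automorphe globale pour les corps de nombres}, Bull. Soc. Math. France 140 (2012).

\bibitem[IY]{IY} A.~Ichino and S.~Yamana, \emph{Periods of automorphic forms: the case of $\GL_{n+1}\times\GL_n$}, Compos. Math. 151 (2015).

\bibitem[JPSS]{JPSS} H.~Jacquet, I.~Piatetski-Shapiro and J.~Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983).

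\bibitem[JaS]{JaS} H.~Jacquet and J.~Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).

\bibitem[JiS]{JiS} D.~Jiang and D.~Soudry, \emph{On the local descent from $\GL(n)$ to classical groups}, Amer. J. Math. 134 (2012).

\bibitem[JLS1]{JLS1} Y.~Jin, D.~Liu and B.~Sun, \emph{Archimedean period relations for Rankin--Selberg convolutions}, arXiv:2412.18805.

\bibitem[JLS2]{JLS2} Y.~Jin, D.~Liu and B.~Sun, \emph{Betti--Whittaker periods of the contragredient representations for $\GL(n)$}, arXiv:2606.23171.

\bibitem[KLS]{KLS} C.~Khare, M.~Larsen and G.~Savin, \emph{Functoriality and the inverse Galois problem}, Compos. Math. 144 (2008).

\bibitem[Ko]{Ko} B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. 48 (1978).

\bibitem[LLS]{LLS} J.-S.~Li, D.~Liu and B.~Sun, \emph{Period relations for Rankin--Selberg convolutions for $\GL(n)\times\GL(n-1)$}, Compos. Math. 160 (2024); arXiv:2109.05273.

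\bibitem[Ma]{Ma} J.~Mahnkopf, \emph{Cohomology of arithmetic groups, parabolic subgroups and the special values of $L$-functions on $\GL_n$}, J. Inst. Math. Jussieu 4 (2005).

\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem[NT]{NT} J.~Newton and J.~Thorne, \emph{Symmetric power functoriality for holomorphic modular forms}, Publ. Math. IH\'ES 134 (2021).

\bibitem[PS]{PS} D.~Prasad and R.~Schulze-Pillot, \emph{Generalised form of a conjecture of Jacquet and a local consequence}, J. Reine Angew. Math. 616 (2008).

\bibitem[Ra]{Ra} A.~Raghuram, \emph{On the special values of certain Rankin--Selberg $L$-functions and applications to odd symmetric power $L$-functions of modular forms}, Int. Math. Res. Not. (2010).

\bibitem[RS]{RS} A.~Raghuram and F.~Shahidi, \emph{On certain period relations for cusp forms on $\GL_n$}, Int. Math. Res. Not. (2008).

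\bibitem[Ro]{Ro} D.~Rohrlich, \emph{Nonvanishing of $L$-functions for $\GL(2)$}, Invent. Math. 97 (1989).

\bibitem[Sh1]{Sh97} F.~Shahidi, \emph{On non-vanishing of twisted symmetric and exterior square $L$-functions for $\GL(n)$}, Pacific J. Math. 181 (1997).

\bibitem[Sh2]{Sh} F.~Shahidi, \emph{Eisenstein series and automorphic $L$-functions}, AMS Colloq. Publ. 58, 2010.

\bibitem[TV]{TV} P.~Trombi and V.~S.~Varadarajan, \emph{Asymptotic behaviour of eigen functions on a semisimple Lie group: the discrete spectrum}, Acta Math. 129 (1972).

\bibitem[Wa]{Wa} N.~Wallach, \emph{Real reductive groups II}, Academic Press, 1992.

\bibitem[Yo]{Yo} H.~Yoshida, \emph{Motives and Siegel modular forms}, Amer. J. Math. 123 (2001).

\end{thebibliography}

\end{document}
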